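\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Ms}{{\mathbb M}^{n\times n}_{\rm sym}}
\newcommand{\MD}{{\mathbb M}^{n\times n}_{D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\let\O\Omega
\let\e\varepsilon

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

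\title[Boundary regularity in perfect plasticity]{Boundary regularity of the stress in perfect plasticity on arbitrary smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the differentiability of the stress up to the boundary in the Hencky and Prandtl-Reuss models of perfect plasticity. On an arbitrary smooth bounded domain, in any dimension, and under Dirichlet or Neumann conditions, we prove that the tangential derivatives of the stress are square integrable. Bul\'\i\v cek, Frehse and M\'alek had obtained such estimates on balls and strips, and had suggested that they might fail on other domains. We also prove that the full gradient is square integrable against the distance to the boundary, so that the stress belongs to $H^{1/2}$ of the whole domain. Finally, an explicit solution on a smooth convex domain, with smooth data and no body force, shows that the normal derivative need not be square integrable.
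\end{abstract}

\maketitle

\section{Introduction}

\noindent The Prandtl-Reuss model describes the slow evolution of an elastic, perfectly plastic body $\O\subset\R^n$ through the system
\begin{equation}\label{PR}
\begin{cases}
-\Div\sigma=f,\\
Eu=\A\sigma+p,\\
\sigma_D\in K,\quad \dot p\in N_K(\sigma_D)
\end{cases}
\quad\text{in }\O\times(0,T).
\end{equation}
Here $u$ is the displacement, $Eu$ its symmetric gradient, $p$ the plastic strain, $\sigma$ the stress, and $\A$ the compliance tensor. The deviatoric stress $\sigma_D$ is confined to a convex set $K$, with normal cone $N_K$. For the Von Mises criterion, $K$ is a ball. The displacement is prescribed on a part $\Gamma_D$ of the boundary, and the traction on the remaining part $\Gamma_N$. The Hencky model is the static version of \eqref{PR}, in which $\dot p$ is replaced by $p$.

In both models the plastic strain is in general only a measure, and the displacement may be discontinuous and non-unique (see \cite{Suquet,Temam,DDM}). The stress is unique, and it is better behaved. Its $H^1_{\rm loc}$ regularity was proved by Seregin \cite{Seregin1} in the static case and by Bensoussan and Frehse \cite{BeF} in the quasi-static case (see also \cite{Demyanov}). It has recently been extended to smooth yield surfaces with positive curvature by Babadjian, Giacomini and Mora \cite{BGM}.

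The behavior at the boundary is much less understood. Seregin \cite{Seregin2} gave an example showing that his interior method does not extend to the boundary of a non-convex body. Frehse and M\'alek \cite{FM}, and later Bul\'\i\v cek, Frehse and M\'alek \cite{BFM}, obtained $L^2$ estimates for the tangential derivatives of the stress in special geometries, namely balls and infinite strips (see also \cite{BlF} for the static problem in the plane). These are domains whose tangent directions are generated by rigid motions, and reasons are given in \cite{BFM} why the estimates may fail on more general ones. Without such symmetry, Knees \cite{Knees} proved that the Hencky stress belongs to $H^{1/2-\delta}(\O)$ for all $\delta>0$, and Bul\'\i\v cek and Frehse \cite{BuF} obtained global $BMO$ bounds. Tangential estimates on general domains are available in the presence of hardening (see \cite{BFS} and the references therein), where the strain is square integrable and the boundary can be flattened.

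\medskip

Our purpose is to remove the geometric restriction. For both models, on any smooth bounded domain and in any dimension $n\geq2$, we prove in Theorem \ref{main} that
\begin{equation}\label{intro-est}
\int_\O\Big(|(X\cdot\nabla)\sigma|^2+\dist(x,\partial\O)\,|\nabla\sigma|^2\Big)\dx\leq C
\end{equation}
for every smooth vector field $X$ tangent to $\partial\O$, uniformly in time. We assume that the data are smooth and satisfy the usual safe load condition, that $\Gamma_D$ and $\Gamma_N$ do not touch, and that $K$ is strongly convex. It follows that the traction vector $\sigma\nu$ belongs to $H^1(\O)$ and that $\sigma\in H^{1/2}(\O)$. In this setting, the last statement gives the endpoint of Knees' estimate and extends it to the evolution problem. We then show in Theorem \ref{counter} that the weight in \eqref{intro-est} cannot be dropped.

When $X$ is not a rigid motion, differentiation along $X$ does not commute with the equations, and two troublesome terms appear. The first one is the product of the plastic strain with a derivative of the mean stress, on which the flow rule gives no information. We get rid of it by summing over a family of $n$ tangent fields for which these contributions cancel on the boundary. The second one has the form
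\begin{equation}\label{intro-rem}
\int_\O b_{ijlm}\,\sigma_{ij}\,\partial_l\dot u_m\dx
\end{equation}
with smooth coefficients. It involves the full gradient of the velocity, which is not controlled in $L^1$ by its symmetric part \cite{Ornstein}. An integration by parts would require $\dot u\in L^2$, and the energy provides this only if $n=2$. We bound \eqref{intro-rem} by comparing the stress with its translates. Localized comparisons of this kind, or {\it Kato inequalities}, were used by Babadjian and Mifsud \cite{BMi} to obtain Sobolev regularity in dynamical plasticity away from the boundary. The plastic term is discarded there thanks to its sign. Here it is the term we need, since it says that $\sigma_D$ is H\"older continuous in the mean {\it with respect to the measure $|\dot p|$}. Singular integrals of $\sigma_D$ are then $|\dot p|$-integrable, and this is what \eqref{intro-rem} requires. The estimate is scale invariant, so it can be summed over a Whitney covering of $\O$.

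\medskip

Section \ref{sec:2} collects notation and classical inequalities. The two models are formulated in Section \ref{sec:3}, and their visco-plastic approximation is recalled in Section \ref{sec:4}. In Section \ref{sec:5} we prove \eqref{intro-est} for this approximation, uniformly in the viscosity.

Finally, in Section \ref{sec:6}, we construct smooth data on a smooth convex domain for which $\sigma\notin H^1(\O)$. The example is an elasto-plastic version of Prandtl's solution for a layer squeezed between rough plates \cite{Prandtl}, whose square root singularity is familiar in rigid plasticity \cite{AR}. It complements the non-convex example of \cite{Seregin2}, which is sometimes quoted as a counterexample to global $H^1$ regularity, but which its author presents as an obstruction to a method of proof.

\section{Mathematical preliminaries}\label{sec:2}

\subsection{General notation}

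We write $\Ms$ for the symmetric $n\times n$ matrices and $\MD$ for the trace free ones, $\xi:\eta=\tr(\xi\eta^T)$ for the scalar product of matrices, and $\xi_D=\xi-\frac1n(\tr\xi)I$. The canonical basis of $\R^n$ is $(e_1,\ldots,e_n)$, $a\odot b$ is the symmetric part of $a\otimes b$, and $B_r$ is the open ball of radius $r$ centered at the origin. For a vector field $z$ we set $(Dz)_{ij}=\partial_jz_i$ and $Ez=(Dz+Dz^T)/2$. Rigid motions are the fields with $Ez=0$. We write $\partial_X=X\cdot\nabla$, and repeated indices are summed.

Throughout the paper, $n\geq 2$ and $\O\subset\R^n$ is a bounded connected open set with $\mathcal C^\infty$ boundary. The boundary is the disjoint union of $\Gamma_D$ and $\Gamma_N$, each of which is a (possibly empty) union of connected components of $\partial\O$. We let $d(x)=\dist(x,\partial\O)$, and we fix a function $\varphi\in\mathcal C^\infty(\overline\O)$ which is positive in $\O$ and equal to $d$ near $\partial\O$. The field $\nu:=-\nabla\varphi$ extends the outer unit normal. The norm of $L^r(\O)$ is denoted by $\|\cdot\|_r$.

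\subsection{Functional spaces}

Let
\begin{align*}
V_0&:=\{\zeta\in H^1(\O;\R^n):\zeta=0\text{ on }\Gamma_D\},\\
\Sigma&:=\Big\{\tau\in L^2(\O;\Ms):\int_\O\tau:E\zeta\dx=0\text{ for all }\zeta\in V_0\Big\}.
\end{align*}
Thus $\tau\in\Sigma$ means that $\Div\tau=0$ in $\O$ and $\tau\nu=0$ on $\Gamma_N$. We set $V=V_0$ if $\Gamma_D\neq\emptyset$. Otherwise $V$ is the subspace of $V_0$ orthogonal in $L^2(\O)$ to the rigid motions. The inequalities of Korn and Sobolev-Korn (see \cite{Temam}) state that
\begin{equation}\label{korn}
\|z\|_{H^1(\O)}\leq C\|Ez\|_2,\qquad \|z\|_{n/(n-1)}\leq C\|Ez\|_1\qquad\text{for all }z\in V.
\end{equation}
They also hold with $B_4$ in place of $\O$ for those $z\in H^1(B_4;\R^n)$ which are orthogonal to the rigid motions in $L^2(B_1)$.

If $F\in\mathcal C^1(0,\infty)$ vanishes for large $t$, then $\int_0^\infty|F|\dt\leq\int_0^\infty t|F'|\dt$. Applying this along the normals to $\partial\O$ after a cut-off, we find $\delta>0$ such that
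\begin{equation}\label{hardy}
\int_\O|F|\dx\leq C\int_\O d\,|\nabla F|\dx+C\int_{\{d>\delta\}}|F|\dx\qquad\text{for all }F\in\mathcal C^1(\O).
\end{equation}

\subsection{Singular integrals}\label{sec:SI}

Let $y\in H^1(\R^n;\R^n)$ have compact support. Since
$$\Delta y=2\Div Ey-\nabla\tr Ey,$$
each component of $y$ is a linear combination of convolutions of entries of $Ey$ with the kernels $x_i/|x|^n$. The difference between such a kernel and its translate by $h$ belongs to $L^{2n/(2n-1)}(\R^n)$, and by homogeneity its norm is at most $C|h|^{1/2}$. Therefore
\begin{equation}\label{transl}
\|y(\cdot+h)-y\|_{L^{2n/(2n-1)}(\R^n)}\leq C|h|^{1/2}\|Ey\|_{L^1(\R^n)}.
\end{equation}
Likewise, each $\partial_ly_m$ is a linear combination of terms $\TT(Ey)_{ij}$, where $\TT$ is a product of two Riesz transforms. Such an operator is self-adjoint on $L^2(\R^n)$ and bounded on $L^r(\R^n)$ for $1<r<\infty$. It is the sum of a multiple of the identity and of a principal value convolution, whose kernel is homogeneous of degree $-n$, smooth away from the origin, and of mean zero on spheres (see \cite[Chapters II and III]{Stein}). Hence, if $a\in L^\infty(\R^n)$ vanishes outside $B_2$,
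\begin{equation}\label{dini}
|\TT a(x)|\leq C\|a\|_{L^\infty}+C\int_{B_1}\frac{|a(x+h)-a(x)|}{|h|^n}\dd h\qquad\text{for a.e. }x\in B_1.
\end{equation}

The next standard lemma recovers a divergence free stress from its deviator.

\begin{lemma}\label{pressure}
Let $U$ be either $\O$ or a ball. Let $\tau\in L^2(U;\Ms)$ satisfy $\Div\tau=0$ and $\tau_D=\xi'+\xi''$ with $\xi'\in L^\infty(U;\MD)$. Then $\tau=\pi_UI+\tau'+\tau''$, where $\pi_U$ is the average over $U$ of $\pi:=\frac1n\tr\tau$, and
$$\|\tau'\|_{L^{2n}(U)}\leq C_U\|\xi'\|_{L^\infty(U)},\qquad\|\tau''\|_{L^2(U)}\leq C_U\|\xi''\|_{L^2(U)}.$$
\end{lemma}

\begin{proof}
Bogovskii's operator $\mathcal B$ is linear, it maps $L^r(U)$ continuously into $W^{1,r}_0(U;\R^n)$ for every $1<r<\infty$, and $\Div\mathcal BF$ is equal to $F$ minus its average (see \cite[Section III.3]{Galdi}). For $F\in L^2(U)$ we get
$$\int_U(\pi-\pi_U)F\dx=-\int_U\xi':E\mathcal BF\dx-\int_U\xi'':E\mathcal BF\dx.$$
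The two terms on the right are continuous linear forms on $L^{2n/(2n-1)}(U)$ and on $L^2(U)$, respectively, and the result follows by duality.
\end{proof}

\section{Description of the models}\label{sec:3}

\subsection{Material and loads}

We work under the following assumptions.
\begin{itemize}
\item[(H1)] The map $\A:\Ms\to\Ms$ is linear, symmetric and positive definite.
\item[(H2)] The set $K\subset\MD$ is compact and convex, and there is $\kappa>0$ such that
\begin{equation}\label{convex}
q:(s-s')\geq\kappa|q|\,|s-s'|^2\qquad\text{for all }s,s'\in K\text{ and }q\in N_K(s),
\end{equation}
where $N_K(s)\subset\MD$ is the normal cone to $K$ at $s$.
\item[(H3)] The boundary displacement is $w\in\mathcal C^\infty(\overline\O\times[0,T];\R^n)$. The body force is $-\Div\rho$ and the traction on $\Gamma_N$ is $\rho\nu$, where $\rho\in\mathcal C^\infty(\overline\O\times[0,T];\Ms)$ satisfies the safe load condition: for some $c_0>0$,
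$$\rho_D(x,t)+\xi\in K\qquad\text{for all }(x,t)\text{ and all }\xi\in\MD\text{ with }|\xi|\leq c_0.$$
\end{itemize}
In the static case, $w$ and $\rho$ do not depend on time. Condition \eqref{convex} holds with $\kappa=1/2$ for the Von Mises set $K=\{|s|\leq1\}$. More generally, it holds if $\partial K$ is of class $\mathcal C^2$ with positive definite second fundamental form, which is the class considered in \cite{BGM}.

\subsection{Formulation in terms of the stress}

The set of admissible stresses at time $t$ is
$$\KK(t):=\{\eta\in\rho(t)+\Sigma:\eta_D\in K\text{ a.e. in }\O\}.$$
It is simply denoted by $\KK$ in the static case.

\begin{definition}
The {\it Hencky stress} is the element $\sigma\in\KK$ such that
\begin{equation}\label{VIH}
\int_\O(\A\sigma-Ew):(\eta-\sigma)\dx\geq0\qquad\text{for all }\eta\in\KK.
\end{equation}
The {\it Prandtl-Reuss stress} with initial value $\sigma_0\in\KK(0)$ is the function $\sigma\in H^1(0,T;L^2(\O;\Ms))$ such that $\sigma(0)=\sigma_0$ and, for a.e. $t$, $\sigma(t)\in\KK(t)$ and
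\begin{equation}\label{VIPR}
\int_\O(\A\dot\sigma(t)-E\dot w(t)):(\eta-\sigma(t))\dx\geq0\qquad\text{for all }\eta\in\KK(t).
\end{equation}
\end{definition}

Each of these problems has exactly one solution, and this solution is the stress of the usual weak formulations with displacements of bounded deformation (see \cite{Johnson,Moreau,Suquet,Temam,DDM}). For the evolution problem we always assume that
\begin{itemize}
\item[(H4)] $\sigma_0\in\KK(0)\cap H^1(\O;\Ms)$.
\end{itemize}

\section{The elasto-visco-plastic approximation}\label{sec:4}

\noindent We use Perzyna's regularization. The material of this section is classical (see {\it e.g.} \cite{Suquet,BuF,BGM}). We include the arguments because our computations require the approximate solutions to be regular up to the boundary.

Let $\e\in(0,1]$ and let $P_K$ be the projection onto $K$. To a stress $\sigma$ we associate
\begin{equation}\label{sq}
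s:=P_K(\sigma_D),\qquad q=\beta_\e(\sigma):=\frac{\sigma_D-s}{\e},\qquad\text{so that }\ \sigma_D=s+\e q,\quad q\in N_K(s).
\end{equation}
The map $\beta_\e$ is Lipschitz continuous. It is the gradient of the convex function $\dist(\sigma_D,K)^2/(2\e)=\e|q|^2/2$. By (H3),
\begin{equation}\label{safe}
q:(\sigma-\rho)\geq c_0|q|+\e|q|^2.
\end{equation}

\begin{lemma}\label{elliptic}
Let $S:\Ms\to\Ms$ be Lipschitz continuous and strongly monotone, and let $\rho\in\mathcal C^\infty(\overline\O;\Ms)$. For each $G\in L^2(\O;\Ms)$ there is a unique $z\in V$ such that $S(G+Ez)\in\rho+\Sigma$. If $G\in H^1(\O;\Ms)$, then $z\in H^2(\O;\R^n)$ and $\|z\|_{H^2(\O)}\leq C(1+\|G\|_{H^1(\O)})$.
\end{lemma}

\begin{proof}
Existence, uniqueness and an $H^1$ bound follow from \eqref{korn} and strong monotonicity. Let $G\in H^1$, let $X$ be a smooth field tangent to $\partial\O$, and let $\Phi_h$ be its flow. Testing the equation with $\zeta\circ\Phi_{-h}$, for $\zeta\in V_0$, and changing variables gives
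$$\Big|\int_\O\big(S(G+E(z\circ\Phi_h))-S(G+Ez)\big):E\zeta\dx\Big|\leq C|h|(1+\|G\|_{H^1(\O)})\|\zeta\|_{H^1(\O)}.$$
The choice $\zeta=z\circ\Phi_h-z$ and Korn's inequality yield $\partial_Xz\in H^1(\O;\R^n)$. In particular $z\in H^2_{\rm loc}$, and the tangential derivatives of $\sigma=S(G+Ez)$ are in $L^2$. So is $(\partial_\nu\sigma)\nu$, because $\Div\sigma=\Div\rho$. Near $\partial\O$ we can write $\xi:=\partial_\nu(G+Ez)=(\partial_\nu^2z)\odot\nu+\xi_0$ with $\xi_0\in L^2$. Since $c|\xi|^2\leq\partial_\nu\sigma:\xi$ and $|\partial_\nu\sigma|\leq C|\xi|$ a.e., we obtain $|\xi|\leq C(|(\partial_\nu\sigma)\nu|+|\xi_0|)$, which bounds $\partial_\nu^2z$.
\end{proof}

\begin{proposition}\label{approx}
Assume {\rm(H1)--(H4)}. There exist $\sigma_\e\in W^{1,\infty}(0,T;H^1(\O;\Ms))$ and $z_\e\in L^\infty(0,T;V\cap H^2(\O;\R^n))$ such that, with $q_\e=\beta_\e(\sigma_\e)$,
\begin{equation}\label{perzyna}
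\A\dot\sigma_\e+q_\e=E\dot w+Ez_\e,\qquad\sigma_\e(t)\in\rho(t)+\Sigma,\qquad\sigma_\e(0)=\sigma_0.
\end{equation}
For a constant $C$ independent of $\e$,
\begin{equation}\label{apriori}
\sup_{t\in[0,T]}\|\sigma_\e(t)\|_2+\int_0^T\big(\|\dot\sigma_\e\|_2^2+\|q_\e\|_1+\e\|q_\e\|_2^2\big)\dt\leq C,
\end{equation}
and, for every $t$, $\sigma_\e(t)$ converges in $L^2$ to the Prandtl-Reuss stress as $\e\to0$.

In the static case, there exist $\sigma_\e\in(\rho+\Sigma)\cap H^1(\O;\Ms)$ and $z_\e\in V\cap H^2(\O;\R^n)$ such that $\A\sigma_\e+q_\e=Ew+Ez_\e$. The quantity $\|\sigma_\e\|_2+\|q_\e\|_1+\e\|q_\e\|_2^2$ is bounded independently of $\e$, and $\sigma_\e$ converges in $L^2$ to the Hencky stress.
\end{proposition}

\begin{proof}
Lemma \ref{elliptic} with $S=\A^{-1}$ and zero load defines a linear operator $\Pi G:=\A^{-1}(G+Ez)\in\Sigma$, which is bounded on $L^2$ and on $H^1$. Problem \eqref{perzyna} amounts to
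$$\dot\sigma_\e=\dot\rho+\Pi\big(E\dot w-\A\dot\rho-\beta_\e(\sigma_\e)\big),\qquad\sigma_\e(0)=\sigma_0,$$
which is a Lipschitz differential equation in $L^2$. Since $\|\beta_\e(\sigma)\|_{H^1}\leq C_\e(1+\|\sigma\|_{H^1})$, the Picard iterates are bounded in $L^\infty(0,T;H^1)$, and the stated regularity follows.

Let $\tau_\e=\sigma_\e-\rho$. We multiply \eqref{perzyna} by $\tau_\e\in\Sigma$ and by $\dot\tau_\e\in\Sigma$. Using \eqref{safe}, we find
\begin{gather*}
\frac12\frac{\rm d}{{\rm d}t}\int_\O\A\tau_\e:\tau_\e\dx+c_0\|q_\e\|_1+\e\|q_\e\|_2^2\leq C\|\tau_\e\|_2,\\
\int_\O\A\dot\tau_\e:\dot\tau_\e\dx+\frac\e2\frac{\rm d}{{\rm d}t}\|q_\e\|_2^2\leq C\big(\|\dot\tau_\e\|_2+\|q_\e\|_1\big).
\end{gather*}
As $q_\e(0)=0$, this gives \eqref{apriori}. Any weak limit $\bar\sigma$ of $(\sigma_\e)$ satisfies $\bar\sigma(t)\in\KK(t)$ for a.e. $t$, because $\e q_\e\to0$ in $L^2(\O\times(0,T))$. If $\sigma$ is the Prandtl-Reuss stress, then $q_\e:(\sigma_\e-\sigma)\geq0$, and therefore
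$$\frac12\int_\O\A(\sigma_\e-\sigma)(t):(\sigma_\e-\sigma)(t)\dx\leq-\int_0^t\int_\O(\A\dot\sigma-E\dot w):(\sigma_\e-\sigma)\dx\dd t'.$$
By \eqref{VIPR} with $\eta=\bar\sigma$, the upper limit of the right hand side is non-positive, which proves the convergence.

In the static case we apply Lemma \ref{elliptic} with $S=(\A+\beta_\e)^{-1}$ and $G=Ew$. The bound follows by multiplying the equation by $\sigma_\e-\rho$, and the convergence by multiplying it by $\sigma_\e-\sigma$ and using \eqref{VIH} in the same way.
\end{proof}

\section{Regularity up to the boundary}\label{sec:5}

\noindent Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}. Let $\sigma$ be either the Hencky stress, or the Prandtl-Reuss stress at a time $t\in[0,T]$. Then $\sigma\in H^1_{\rm loc}(\O;\Ms)$, and the following properties hold, with bounds independent of $t$.
\begin{enumerate}
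\item Tangential derivatives: $\partial_X\sigma\in L^2(\O;\Ms)$ for every $X\in\mathcal C^1(\overline\O;\R^n)$ such that $X\cdot\nu=0$ on $\partial\O$.
\item Full gradient: $\displaystyle\int_\O\dist(x,\partial\O)\,|\nabla\sigma|^2\dx<\infty$.
\item Traction vector: $\sigma\nu\in H^1(\O;\R^n)$.
\item Fractional regularity: $\sigma\in H^{1/2}(\O;\Ms)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (3), the reaction $\sigma\nu$ on the clamped part belongs to $H^{1/2}(\Gamma_D;\R^n)$, as it does in linear elasticity for displacements in $H^2$. This remains true when the body slips along $\Gamma_D$.
\end{remark}

The proof takes up the rest of the section. In Subsection \ref{sec:ibp} we derive an integration by parts formula, which leaves a remainder of the form \eqref{intro-rem}. This remainder is estimated on a ball in Subsection \ref{sec:kato}, and on $\O$ in Subsection \ref{sec:rem}. We conclude in Subsection \ref{sec:end}.

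\subsection{An integration by parts formula}\label{sec:ibp}

For $k=1,\ldots,n$, we define
$$X_k:=e_k-\nu_k\nu-\varphi\nabla\nu_k.$$
On $\partial\O$, $X_k$ is the tangential projection of $e_k$. The last term is chosen so that
\begin{equation}\label{DX}
DX_k=W_k-\nu_kD\nu-\varphi D^2\nu_k,\qquad W_k:=\nabla\nu_k\otimes\nu-\nu\otimes\nabla\nu_k,
\end{equation}
with $W_k$ skew symmetric. Moreover, since $|\nu|=1$ near $\partial\O$,
\begin{equation}\label{cancel}
\nu_kX_k=(1-|\nu|^2)\nu-\tfrac12\varphi\nabla|\nu|^2=0\qquad\text{near }\partial\O.
\end{equation}
For a matrix field $\xi$ we set
$$\DD\xi:=\big(\partial_{X_1}\xi,\ldots,\partial_{X_n}\xi,\sqrt\varphi\,\partial_1\xi,\ldots,\sqrt\varphi\,\partial_n\xi\big),$$
and $\DD\xi:\DD\eta$ denotes the sum of the $2n$ scalar products. If $Y\in\R^n$ is orthogonal to $\nu(x)$, then $Y=Y_kX_k(x)+\varphi(x)Y_k\nabla\nu_k(x)$, so that
\begin{equation}\label{span}
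|\partial_Y\xi(x)|\leq C|Y|\,|\DD\xi(x)|.
\end{equation}

By a {\it remainder} we mean an expression
\begin{equation}\label{remainder}
\RR(\tau,z)=\int_\O\tau_{ij}\big(b_{ijlm}\partial_lz_m+b_{ijm}z_m\big)\dx
\end{equation}
whose coefficients belong to $\mathcal C^\infty(\overline\O)$ and do not depend on $\tau$ or $z$. The point of the next formula is that, apart from a remainder, only the deviatoric part of $\DD\tau$ appears on the right hand side.

\begin{proposition}\label{bochner}
There exist a remainder $\RR$ and a constant $C$, depending only on $\O$ and $\varphi$, such that for all $\tau\in\Sigma\cap H^1(\O;\Ms)$ and $z\in V_0\cap H^2(\O;\R^n)$,
$$\Big|\int_\O\DD\tau:\DD Ez\dx-\RR(\tau,z)\Big|\leq C\int_\O|\DD\tau_D|\,|Ez|\dx.$$
\end{proposition}

\begin{proof}
We write $\equiv$ for equality up to a remainder. Since $\frac1n\nabla\tr\tau=-\Div\tau_D$, we have
\begin{equation}\label{full}
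\varphi|\nabla\tau|\leq C|\DD\tau_D|.
\end{equation}

\medskip

\noindent{\bf Step 1: Tangential derivatives.} Let $X$ be one of the fields $X_k$ and let $J=DX$. As $X$ is tangent to $\partial\O$, integrating $\partial_X$ by parts produces no boundary term. For $\zeta\in V_0\cap H^2$, the Lie derivative $L\zeta:=\partial_X\zeta+J^T\zeta$ belongs to $V_0$, and
\begin{equation}\label{lie}
E(L\zeta)=\partial_XE\zeta+J^TE\zeta+(E\zeta)J+\zeta_mD^2(X\cdot e_m).
\end{equation}
The relation $\int_\O\tau:E(L\zeta)\dx=0$ thus reads
$$\int_\O\big(\partial_X\tau-J\tau-\tau J^T+(\Div X)\tau\big):E\zeta\dx=\int_\O\zeta_m\,\tau:D^2(X\cdot e_m)\dx.$$
By density this holds for all $\zeta\in V_0$, and we choose $\zeta=Lz$. The right hand side is a remainder. So is
$$\int_\O(\Div X)\,\tau:E(Lz)\dx=-\int_\O\tau:(Lz\odot\nabla\Div X)\dx,$$
where we used that $(\Div X)Lz\in V_0$. We now insert \eqref{lie}. After an integration by parts, its last term also contributes a remainder, and we are left with
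$$\int_\O\Big(\partial_X\tau:\partial_XEz+\partial_X\tau:\big(J^TEz+(Ez)J\big)-(J\tau+\tau J^T):\partial_XEz\Big)\dx\equiv0.$$
Integrating the third term by parts gives
$$\int_\O\partial_X\tau:\partial_XEz\dx\equiv-4\int_\O(J\,\partial_X\tau):Ez\dx.$$
We sum over $k$ and use \eqref{DX}. Since $W_k:Ez=0$, we have $(W_k\partial_{X_k}\tau):Ez=(W_k\partial_{X_k}\tau_D):Ez$. By \eqref{cancel}, the other two terms of \eqref{DX} contribute at most $C\varphi|\nabla\tau||Ez|$ to the sum. In view of \eqref{full}, this proves the estimate for the first $n$ components of $\DD$.

\medskip

\noindent{\bf Step 2: Weighted derivatives.} The field $\partial_l\tau$ is divergence free and $\varphi\,\partial_lz\in H^1_0(\O;\R^n)$. Hence
$$\int_\O\varphi\,\partial_l\tau:\partial_lEz\dx=\int_\O M_{il}\,\partial_lz_i\dx,\qquad M_{il}:=\nu_j\partial_l\tau_{ij}.$$
As in the interior estimates of \cite{Seregin1,BeF}, we write $\partial_lz_i=2(Ez)_{il}-\partial_iz_l$. With $v:=\tau\nu\in H^1(\O;\R^n)$, we have
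$$\int_\O M_{il}\,\partial_iz_l\dx\equiv\int_\O\partial_lv_i\,\partial_iz_l\dx=\int_\O\Div v\,\Div z\dx=\int_\O(\tau:D\nu)\Div z\dx\equiv0.$$
The first equality sign is clear if $v$ or $z$ belongs to $H^1_0$. The general case follows by a partition of unity, because $v=0$ on $\Gamma_N$, $z=0$ on $\Gamma_D$, and these two compact sets are disjoint. Consequently,
$$\int_\O\varphi\,\partial_l\tau:\partial_lEz\dx\equiv\int_\O(M+M^T):Ez\dx.$$

It remains to check that $|M+M^T|\leq C|\DD\tau_D|$ a.e. in $\O$. Away from $\partial\O$ this follows from \eqref{full}. At a point $x$ near $\partial\O$, we choose orthonormal coordinates in which $\nu(x)=e_n$, and we let $\alpha,\gamma$ range over $1,\ldots,n-1$. Using $\Div\tau=0$, we get at that point
$$M_{\alpha\gamma}=\partial_\gamma\tau_{\alpha n},\qquad M_{nn}=-\partial_\alpha\tau_{\alpha n},\qquad M_{\alpha n}+M_{n\alpha}=-\partial_\gamma(\tau_{\alpha\gamma}-\tau_{nn}\delta_{\alpha\gamma}).$$
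These expressions involve only derivatives of $\tau_D$ in directions orthogonal to $\nu(x)$, so \eqref{span} applies.
\end{proof}

\subsection{Comparison with translates}\label{sec:kato}

In this subsection we work on the ball $B_4$. We consider $\e\in(0,1]$, $\rho\in\mathcal C^1(\overline{B_4};\Ms)$, and $\sigma\in H^1(B_4;\Ms)$ such that $\tau:=\sigma-\rho$ is divergence free. We also consider $z\in H^1(B_4;\R^n)$ orthogonal to the rigid motions in $L^2(B_1)$. With $s$ and $q$ given by \eqref{sq}, we set $g:=Ez-q$ and
$$\EE_0:=\int_{B_4}\big(1+|g|^2+|q|+\e|q|^2\big)\dx+\|g\|_{L^2(B_4)}\|\nabla\sigma\|_{L^2(B_4)}.$$
Note that
\begin{equation}\label{E0}
\|Ez\|_{L^1(B_4)}+\|g\|_{L^2(B_4)}+\e\|q\|_{L^2(B_4)}\|Ez\|_{L^2(B_4)}\leq C\EE_0.
\end{equation}
The constants below depend only on $n$, $K$ and an upper bound for $\|\rho\|_{\mathcal C^1}$.

\begin{lemma}\label{kato}
For all $h\in B_1$,
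$$\int_{B_1}|q(x)|\,|s(x+h)-s(x)|^2\dx\leq C|h|^{1/2}\EE_0.$$
\end{lemma}

\begin{proof}
We write $F^h=F(\cdot+h)$, and we fix $\psi\in\mathcal C^\infty_c(B_2;[0,1])$ equal to $1$ on $B_1$. Testing $\Div(\tau-\tau^h)=0$ with $\psi z$ gives
\begin{equation}\label{katoeq}
\int_{B_2}\psi\,(\tau-\tau^h):q\dx=-\int_{B_2}\psi\,(\tau-\tau^h):g\dx-\int_{B_2}(\tau-\tau^h):\zeta\dx,
\end{equation}
where $\zeta:=z\odot\nabla\psi$. As $q$ is trace free, \eqref{sq} and \eqref{convex} imply
$$(\tau-\tau^h):q\geq\kappa|q|\,|s-s^h|^2+\frac\e2\big(|q|^2-|q^h|^2\big)-C|h||q|.$$
Moreover,
$$\int_{B_2}\psi\big(|q|^2-|q^h|^2\big)\dx=\int_{B_3}(\psi-\psi^{-h})|q|^2\dx\geq-C|h|\,\|q\|^2_{L^2(B_4)}.$$
The left hand side of \eqref{katoeq} is therefore at least $\kappa\int_{B_1}|q||s-s^h|^2\dx-C|h|\EE_0$.

The first term on the right is at most $|h|\,\|\nabla\tau\|_{L^2(B_4)}\|g\|_{L^2(B_4)}\leq C|h|\EE_0$. In the second one we move the translation onto $\zeta$. Lemma \ref{pressure}, applied on $B_3$ to $\tau_D=(s-\rho_D)+\e q$, gives $\tau=\pi_{B_3}I+\tau'+\tau''$ with $\|\tau'\|_{L^{2n}(B_3)}\leq C$ and $\|\tau''\|_{L^2(B_3)}\leq C\e\|q\|_{L^2(B_4)}$. The constant matrix drops out, so that
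\begin{align*}
\Big|\int_{B_2}(\tau-\tau^h):\zeta\dx\Big|&=\Big|\int_{B_3}(\tau'+\tau''):(\zeta-\zeta^{-h})\dx\Big|\\
&\leq C\|\zeta-\zeta^{-h}\|_{L^{2n/(2n-1)}(\R^n)}+C\e\|q\|_{L^2(B_4)}|h|\,\|z\|_{H^1(B_4)}.
\end{align*}
We apply \eqref{transl} to the fields $y=z\,\partial_l\psi$, and then \eqref{korn} on $B_4$ together with \eqref{E0}. This bounds the last line by $C|h|^{1/2}\EE_0$.
\end{proof}

\begin{lemma}\label{local}
Let $\Lambda>0$, let $\chi\in\mathcal C^1_c(B_1)$ satisfy $\|\chi\|_{\mathcal C^1}\leq\Lambda$, and let $a:B_2\to\R$ be a measurable function such that
\begin{equation}\label{modulus}
|a(x)|\leq\Lambda,\qquad|a(x)-a(x')|\leq\Lambda\big(|x-x'|+|s(x)-s(x')|\big)
\end{equation}
for a.e. $x,x'\in B_2$. Then, for all $l$ and $m$,
$$\Big|\int_{B_1}a\,\partial_l(\chi z_m)\dx\Big|\leq C_\Lambda\EE_0.$$
\end{lemma}

\begin{proof}
We extend $a$ by zero. According to Subsection \ref{sec:SI}, the integral is a linear combination of entries of matrices of the form
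$$\int_{B_1}(\TT a)\,E(\chi z)\dx=\int_{B_1}(\TT a)\,(\chi g+z\odot\nabla\chi)\dx+\int_{B_1}(\TT a)\,\chi q\dx.$$
Since $\TT a$ is bounded in $L^2$ and in $L^n$, the first integral on the right is at most $C_\Lambda\EE_0$ by \eqref{korn} and \eqref{E0}. For the second one, Lemma \ref{kato} and the Cauchy-Schwarz inequality yield
$$\int_{B_1}|q(x)|\,|a(x+h)-a(x)|\dx\leq C_\Lambda|h|^{1/4}\EE_0\qquad\text{for all }h\in B_1.$$
From \eqref{dini} and Fubini's theorem we conclude that
\[
\int_{B_1}|\TT a|\,|q|\dx\leq C_\Lambda\EE_0\Big(1+\int_{B_1}|h|^{1/4-n}\dd h\Big)\leq C_\Lambda\EE_0.\qedhere
\]
\end{proof}

\subsection{Estimate of the remainder}\label{sec:rem}

We return to $\O$, at a fixed time. Let $\e\in(0,1]$, $\sigma\in(\rho+\Sigma)\cap H^1(\O;\Ms)$ and $z\in V\cap H^2(\O;\R^n)$. With $s$ and $q$ given by \eqref{sq}, we set
\begin{equation}\label{setting}
\tau:=\sigma-\rho,\qquad g:=Ez-q,\qquad\EE:=\int_\O\big(1+|g|^2+|q|+\e|q|^2\big)\dx.
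\end{equation}
As before, $\|Ez\|_1+\e\|q\|_2\|Ez\|_2\leq C\EE$. From now on the constants are independent of $\e$, $\sigma$, $z$ and of time.

\begin{proposition}\label{rem-est}
For every remainder $\RR$ there is a constant $C$ such that
$$|\RR(\tau,z)|\leq C(1+\|\sigma\|_2)\,\EE+C\|g\|_2\,\|d\,\nabla\sigma\|_2.$$
\end{proposition}

\begin{proof}
{\bf Step 1: Reduction to the bounded part of the deviator.} Lemma \ref{pressure} on $\O$, applied to $\tau_D=(s-\rho_D)+\e q$, and \eqref{korn} give
$$\int_\O|\tau||z|\dx\leq C(1+\|\sigma\|_2)\|z\|_{n/(n-1)}+C\e\|q\|_2\|z\|_2\leq C(1+\|\sigma\|_2)\,\EE.$$
Let $b\in\mathcal C^\infty(\overline\O)$ and $\pi=\frac1n\tr\tau$. Since $bz_me_l\in V_0$ and $\tau\in\Sigma$,
$$\int_\O\pi\,\partial_l(bz_m)\dx=-\int_\O(\tau_D)_{lj}\,\partial_j(bz_m)\dx.$$
Thus it is enough to estimate integrals of the form $\int_\O b\,(\tau_D)_{ij}\partial_lz_m\dx$. The part $\e q$ of $\tau_D$ contributes at most $C\e\|q\|_2\|Ez\|_2\leq C\EE$. We are left with
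$$\int_\O a\,\partial_lz_m\dx,\qquad a:=b\,(s-\rho_D)_{ij}.$$

\medskip

\noindent{\bf Step 2: Localization.} We take a Whitney covering of $\O$ by balls $U_j=B(x_j,r_j)$ with $r_j=d(x_j)/10$, such that the balls $U_j^*=B(x_j,4r_j)$ have bounded overlap. Let $(\chi_j)$ be a partition of unity with $\chi_j\in\mathcal C^\infty_c(U_j;[0,1])$ and $|\nabla\chi_j|\leq C/r_j$. Let $R_j$ be the orthogonal projection of $z$ onto the rigid motions in $L^2(U_j)$, and let $z^j=z-R_j$. Then
\begin{equation}\label{split}
Dz=\sum_jD(\chi_jz^j)-\sum_jz^j\otimes\nabla\chi_j+\omega,\qquad\omega:=\sum_j\chi_jDR_j,
\end{equation}
and the three series converge absolutely in $L^1(\O)$ by Poincar\'e's inequality. Rescaling \eqref{korn} gives
\begin{equation}\label{poinc}
\|z^j\|_{L^1(U_j^*)}\leq Cr_j\|Ez\|_{L^1(U_j^*)}.
\end{equation}
Hence the $L^1$ norm of the second series in \eqref{split} is at most $C\|Ez\|_1$.

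To handle the first series, we set $x=x_j+r_jy$ with $y\in B_4$, and we divide $z^j$ by $r_j$. The values of $\sigma$, $s$, $q$, $g$ and $\e$ are unchanged, while the gradient of $\sigma$ is multiplied by $r_j$. The rescaled functions $\rho$, $\chi_j$ and $a$ satisfy the assumptions of Lemma \ref{local} with bounds independent of $j$. Going back to the original variables, we obtain
$$\Big|\int_\O a\,\partial_l(\chi_jz^j_m)\dx\Big|\leq C\int_{U_j^*}\big(1+|g|^2+|q|+\e|q|^2\big)\dx+Cr_j\|g\|_{L^2(U_j^*)}\|\nabla\sigma\|_{L^2(U_j^*)}$$
for each $j$. Since $r_j\leq d$ on $U_j^*$, the sum over $j$ is at most $C\EE+C\|g\|_2\|d\,\nabla\sigma\|_2$.

\medskip

\noindent{\bf Step 3: The averaged rotation.} As $a$ is bounded, it only remains to show that $\|\omega\|_1\leq C\|Ez\|_1$. If $U_i$ meets $U_j$, then $r_i\leq\frac{11}9r_j$ and $U_i\subset U_j^*$, and the same holds with $i$ and $j$ exchanged. Since $R_i-R_j$ is affine, \eqref{poinc} gives
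$$r_j^n|DR_i-DR_j|\leq\frac C{r_j}\|R_i-R_j\|_{L^1(U_i)}\leq C\|Ez\|_{L^1(U_i^*\cup U_j^*)}.$$
On $U_j$ we have $\nabla\omega=\sum_i(DR_i-DR_j)\otimes\nabla\chi_i$, and each ball meets a bounded number of others. Summing over $j$, we get $\int_\O d\,|\nabla\omega|\dx\leq C\|Ez\|_1$. Moreover $|\omega|\leq C\|z\|_1$ on $\{d>\delta\}$. The claim now follows from \eqref{hardy} and \eqref{korn}.
\end{proof}

\subsection{Uniform estimates}\label{sec:end}

The remaining terms are absorbed by means of the curvature of $K$, as in the interior theory \cite{BeF,BGM}.

\begin{proposition}\label{key}
In the setting of \eqref{setting},
$$\int_\O\DD\sigma:\DD g\dx\leq C(1+\|\sigma\|_2)\,\EE+C\|g\|_2\|\DD\sigma\|_2.$$
\end{proposition}

\begin{proof}
The fields $s$, $q$ and $g$ belong to $H^1$. Using \eqref{convex} at two points $x$ and $x'$, we get
$$(s(x')-s(x)):(q(x')-q(x))\geq\kappa|q(x)|\,|s(x')-s(x)|^2.$$
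Passing to the limit in difference quotients along a countable dense set of directions, we deduce that, at almost every point, $\partial_Ys:\partial_Yq\geq\kappa|q||\partial_Ys|^2$ for all $Y\in\R^n$. Since $\sigma_D=s+\e q$,
\begin{equation}\label{coercive}
\DD\sigma:\DD q\geq\kappa|q|\,|\DD s|^2+\e|\DD q|^2.
\end{equation}
On the other hand,
$$\int_\O\DD\sigma:\DD g\dx+\int_\O\DD\sigma:\DD q\dx=\int_\O\DD\tau:\DD Ez\dx+\int_\O\DD\rho:\DD Ez\dx.$$
The last integral is at most $C\|Ez\|_1$, by an integration by parts which has no boundary term. We estimate the previous one with Propositions \ref{bochner} and \ref{rem-est}, noting that $d\,|\nabla\sigma|\leq C|\DD\sigma|$ and that
$$|\DD\tau_D|\,|Ez|\leq|\DD\sigma|\,|g|+C|Ez|+|q|\,|\DD s|+\e|q|\,|\DD q|.$$
By Young's inequality, the last two terms are absorbed by \eqref{coercive} at the cost of $C(|q|+\e|q|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
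For the evolution problem, we apply Proposition \ref{key} at almost every time to the pair $(\sigma_\e,z_\e)$ of Proposition \ref{approx}. Here $g=\A\dot\sigma_\e-E\dot w$, and $\|\sigma_\e\|_2$ is bounded, so that
$$\frac{\rm d}{{\rm d}t}\int_\O\A\DD\sigma_\e:\DD\sigma_\e\dx\leq C\big(1+\|\dot\sigma_\e\|_2^2+\|q_\e\|_1+\e\|q_\e\|_2^2\big)+C\|\DD\sigma_\e\|_2^2.$$
Gronwall's lemma, \eqref{apriori} and (H4) give $\sup_t\|\DD\sigma_\e(t)\|_2\leq C$. For the static problem we have $g=\A\sigma_\e-Ew$, and Proposition \ref{key} gives directly $\|\DD\sigma_\e\|_2^2\leq C(1+\|\DD\sigma_\e\|_2)$. In both cases, letting $\e\to0$ shows that $\sigma\in H^1_{\rm loc}$ and $\|\DD\sigma\|_2\leq C$.

This contains (2). It also gives (1), because a tangent field $X$ differs from $(X\cdot e_k)X_k$ by $O(\varphi)$. Near $\partial\O$, the vector $(\partial_\nu\sigma)\nu$ differs from $\Div\sigma=\Div\rho$ by tangential derivatives of $\sigma$, and (3) follows.

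To prove (4), we localize and flatten the boundary, taking $d$ as last coordinate. Each entry of $\sigma$ becomes a function $F$ on $\R^{n-1}\times(0,\infty)$ such that $F$, $\partial_1F,\ldots,\partial_{n-1}F$ and $\sqrt{y_n}\,\partial_nF$ are square integrable. For a.e. $y'\in\R^{n-1}$, Hardy's inequality in the variable $h$ gives
$$\int_0^\infty\!\!\int_0^\infty\frac{|F(y',y_n+h)-F(y',y_n)|^2}{h^2}\dd h\dd y_n\leq4\int_0^\infty y_n|\partial_nF(y',y_n)|^2\dd y_n.$$
Thus $F$ has half a derivative in $L^2$ in each variable, and it belongs to $H^{1/2}$ of the half space.
\end{proof}

\section{Failure of $H^1$ regularity}\label{sec:6}

\noindent According to Theorem \ref{main}, the only first derivative of the stress which may fail to be square integrable is the normal derivative of its tangential-tangential components. We now show that this does happen. We consider the Von Mises criterion and an isotropic material,
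$$K=\{s\in\MD:|s|\leq1\},\qquad\A\xi=\alpha_1\xi_D+\frac{\alpha_2}n(\tr\xi)I,\qquad\alpha_1,\alpha_2>0.$$
We take $\Gamma_D=\partial\O$ and $\rho=0$, so that there is no body force and the safe load condition holds.

\begin{theorem}\label{counter}
For every $n\geq2$ there is a bounded convex open set $\O\subset\R^n$ with $\mathcal C^\infty$ boundary with the following properties.
\begin{enumerate}
\item For some $w\in\mathcal C^\infty(\overline\O;\R^n)$, the Hencky stress does not belong to $H^1(\O;\Ms)$.
\item For some $w\in\mathcal C^\infty(\overline\O\times[0,5];\R^n)$ with $w(0)=0$, the Prandtl-Reuss stress with $\sigma_0=0$ satisfies $\sigma(t)\notin H^1(\O;\Ms)$ for all $t\in[4,5]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $x=(x',x_n)$.

\medskip

\noindent{\bf Step 1: The domain.} Let $\ell(r)=re^{-1/r}$ for $r>0$ and $\ell(r)=0$ for $r\leq0$. This function is smooth, convex and non-decreasing. On bounded intervals it satisfies $|\ell^{(k)}|\leq C_{k,\delta}\,\ell^{1-\delta}$ for all $k$ and all $\delta\in(0,1)$. The set
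$$\O:=\big\{x\in\R^n:\ell(|x'|^2-1)<x_n(\tfrac12-x_n)\big\}$$
is a non-empty strict sublevel set of a smooth coercive convex function, so it is bounded, convex and smooth. It lies in the slab $\{0<x_n<1/2\}$ and contains the cylinder $\{|x'|<1,\ 0<x_n<1/2\}$.

For $t\in[0,5]$ we set
$$\theta(t):=\tfrac18\ell(4-t)\in[0,\tfrac12),\qquad G(x,t):=x_n+\theta(t).$$
We claim that
\begin{equation}\label{flat}
\sqrt G\ \text{ and }\ \dot\theta\log G\ \text{ are of class }\mathcal C^\infty\text{ on }\partial\O\times[0,5],
\end{equation}
where the second function is set equal to $0$ on $\{G=0\}$. Indeed, $x_n=\ell(|x'|^2-1)/(\frac12-x_n)$ on $\partial\O\cap\{x_n<1/4\}$. Hence, in local charts of $\partial\O\times[0,5]$, every derivative of $G$ and of $\theta$ is $O(G^{1-\delta})$ for all $\delta\in(0,1)$. By the chain rule, both functions in \eqref{flat} and all their derivatives are $O(G^{1/4})$ on $\{G>0\}$, which proves the claim. Taking $t=5$, we see in particular that $\sqrt{x_n}$ is smooth on $\partial\O$.

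\medskip

\noindent{\bf Step 2: Algebraic preliminaries.} Let
$$I':=I-e_n\otimes e_n,\qquad H:=\sqrt{\tfrac n{n-1}}\,I',\qquad F:=\sqrt2\,e_1\odot e_n.$$
The matrices $H_D$ and $F$ are orthonormal in $\MD$. We call {\it horizontal block} of a matrix its upper left $(n-1)\times(n-1)$ block. The horizontal blocks of $F$ and $\A F$ vanish. Those of $H_D$ and $\A H$ are positive multiples of the identity, and we denote the factors by $c$ and $m$, respectively. A symmetric matrix whose horizontal block vanishes is equal to $W\odot e_n$ for a unique $W\in\R^n$, which depends linearly on the matrix. Finally, we set
$$u^*(x):=\frac{\alpha_2}{\sqrt2}\Big(x_1x-\frac{|x|^2}2e_1\Big),\qquad\text{so that}\qquad Eu^*=\A\Big(\frac{x_1}{\sqrt2}I\Big).$$

\medskip

\noindent{\bf Step 3: The static problem.} Let $b=1-x_n$, $a=\sqrt{1-b^2}=\sqrt{x_n(2-x_n)}$ and
\begin{equation}\label{prandtl}
\sigma:=\frac{x_1}{\sqrt2}I+bF+aH,\qquad\lambda:=\frac{m(1-a)}{ca}\geq0.
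\end{equation}
Then $\Div\sigma=0$ and $|\sigma_D|=1$. Since $ma+c\lambda a=m$, we can write
$$\A(bF+aH)+\lambda\sigma_D-mI'=W(x_n)\odot e_n,$$
where $W$ is a linear combination of $1$, $a$, $b$ and $b/a$ with constant vector coefficients. The displacement
$$u(x):=u^*(x)+mI'x+\int_0^{x_n}W(y)\dd y$$
satisfies $Eu=\A\sigma+\lambda\sigma_D$. It is a smooth function of $(x',\sqrt{x_n})$. Hence it belongs to $W^{1,3/2}(\O;\R^n)$, and by Step 1 its restriction to $\partial\O$ has an extension $w\in\mathcal C^\infty(\overline\O;\R^n)$.

Let $\eta\in\KK$. The field $\eta-\sigma$ is divergence free, and it belongs to $L^3$ by Lemma \ref{pressure}. It can thus be tested with $u-w\in W^{1,3/2}_0(\O;\R^n)$, which gives
\begin{equation}\label{check}
\int_\O(\A\sigma-Ew):(\eta-\sigma)\dx=\int_\O\lambda\,\sigma_D:(\sigma_D-\eta_D)\dx\geq0.
\end{equation}
So $\sigma$ is the Hencky stress. Finally, $|\partial_na|^2=b^2/a^2\sim1/(2x_n)$ as $x_n\to0$, and this is not integrable on the cylinder contained in $\O$.

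\medskip

\noindent{\bf Step 4: The evolution problem.} We first load the body up to a smooth translate of \eqref{prandtl}, and then move the singular hyperplane onto the boundary. For $i=1,2,3$, let $\vartheta_i\in\mathcal C^\infty(\R;[0,1])$ be equal to $0$ for $t\leq i-1$ and to $1$ for $t\geq i$. We now set
$$b:=\vartheta_3(1-G),\qquad a:=\vartheta_1\sqrt{1-b^2},\qquad\sigma:=\vartheta_3\frac{x_1}{\sqrt2}I+bF+aH.$$
Then $\sigma(0)=0$, $\Div\sigma=0$ and $|\sigma_D|=\vartheta_1$. The field $\sigma$ is smooth on $\overline\O\times[0,4)$, and it coincides with \eqref{prandtl} for $t\geq4$. For $t\geq3$ we have $\dot a=\dot\theta\,b/a$, with $a\geq\sqrt G$ and $|\dot\theta|\leq C\sqrt\theta$. Hence $\dot a$ and $\dot\sigma$ are bounded.

We fix $M\geq m\sup|\dot a|$, and we define $\lambda:=0$ for $t\leq1$ and
$$\lambda:=\vartheta_2\,\frac{M-m\dot a}{ca}\geq0\qquad\text{for }t\geq1.$$
Note that $|\sigma_D|=1$ wherever $\lambda>0$. Since $a=\vartheta_1$ for $t\leq2$, the quantity $\mu:=m\dot a+c\lambda a=m\dot\vartheta_1+M\vartheta_2$ depends only on $t$. As in Step 3,
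$$\A(\dot bF+\dot aH)+\lambda\sigma_D-\mu I'=W(x_n,t)\odot e_n,$$
and the velocity
$$v(x,t):=\dot\vartheta_3(t)\,u^*(x)+\mu(t)I'x+\int_{1/4}^{x_n}W(y,t)\dd y$$
satisfies $Ev=\A\dot\sigma+\lambda\sigma_D$. It is smooth on $\overline\O\times[0,4)$. For $t\geq3$, $W$ is a linear combination, with constant vector coefficients, of
$$1,\qquad\dot\theta,\qquad\frac ba,\qquad\dot\theta\,\frac ba,\qquad\dot\theta\,\frac{b^2}{a^2}.$$
These functions are $O(x_n^{-1/2})$, so that $v(t)\in W^{1,3/2}(\O;\R^n)$. They are the derivatives with respect to $x_n$ of
$$G,\qquad\dot\theta\,G,\qquad a,\qquad\dot\theta\,a,\qquad\dot\theta\Big(\frac12\log\frac G{2-G}-G\Big),$$
where $a=\sqrt{G(2-G)}$. By \eqref{flat}, the restriction of $v$ to $\partial\O\times[0,5]$ is smooth. We can therefore choose $w\in\mathcal C^\infty(\overline\O\times[0,5];\R^n)$ with $w(0)=0$ and $\dot w=v$ on $\partial\O\times[0,5]$. The computation \eqref{check}, with $\A\dot\sigma-E\dot w$ in place of $\A\sigma-Ew$, shows that $\sigma$ satisfies \eqref{VIPR}. It is thus the Prandtl-Reuss stress, and $\sigma(t)\notin H^1(\O;\Ms)$ for $t\geq4$.
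\end{proof}

\begin{remark}
Two questions are not answered here. The stress \eqref{prandtl} belongs to $H^\alpha(\O;\Ms)$ for all $\alpha<1$, and we do not know whether the exponent $1/2$ in Theorem \ref{main} can be raised to any value below $1$. Also, the singularity of \eqref{prandtl} sits on a clamped face where the shear traction reaches the yield limit. The safe load condition excludes this on $\Gamma_N$, and we do not know whether the stress is $H^1$ up to that part of the boundary.
\end{remark}

\end{document}
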